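\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\covM}{\mathsf{cov}(\mathcal M_\kappa)}
\newcommand{\dd}{\mathfrak d_\kappa}
\newcommand{\GMS}{\mathsf{GMS}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathcal U}
\newcommand{\cA}{\mathcal A}

\title{The Galvin--Mycielski--Solovay Theorem at Successor Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
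By the Galvin--Mycielski--Solovay theorem, a set of reals has strong measure zero if and only if it can be translated away from every meager set. This is known to extend to the higher Cantor space $2^\kappa$ for inaccessible $\kappa$. We prove in ZFC that it fails at every successor cardinal $\kappa=\kappa^{<\kappa}$, and that so does the game characterization of strong measure zero. Under GCH, each of the two characterizations holds at a regular uncountable $\kappa$ exactly if $\kappa$ is inaccessible.

We also show that Hurewicz's game characterization of the Menger property extends to $2^\kappa$ under $\diamondsuit^+_\kappa$, and that for $\kappa=\omega_1$ it is independent of ZFC+CH.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$; in particular, it is regular. A set is \emph{small} if it has size less than $\kappa$, and \emph{inaccessible} means strongly inaccessible. The higher Cantor space $2^\kappa$ carries the topology generated by the \emph{cones} $[s]=\{x\in 2^\kappa\mid s\subseteq x\}$ for $s\in 2^{<\kappa}$. It is a topological group under coordinatewise addition modulo $2$, and intersections of small families of open sets are open.

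A set is \emph{meager} if it is a union of $\kappa$-many nowhere dense sets, and $\covM$ is the least number of meager sets that cover $2^\kappa$. The Baire category theorem says that $\covM>\kappa$, so this is also the least number of nowhere dense sets that cover $2^\kappa$. The dominating number $\dd$ is the least size of a cofinal subset of $\kappa^\kappa$ under the pointwise order.\footnote{Eventual domination gives the same cardinal, since one can close a family under taking maxima with constant functions.}

The first of the following two notions is Halko's \cite{Hal96} generalization of Borel's strong measure zero.

\begin{definition}
For $f\in\kappa^\kappa$, an \emph{$f$-cover} is a set of the form $\bigcup_{i<\kappa}[s_i]$, where each $s_i$ has length $f(i)$. A set $X\subseteq 2^\kappa$
\begin{itemize}
\item has \emph{strong measure zero} if for every $f\in\kappa^\kappa$, it is contained in an $f$-cover;
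\item is \emph{meager-shiftable} if $X+M\ne 2^\kappa$ for every meager set $M$.
\end{itemize}
We write $\GMS(\kappa)$ for the statement that these two properties are equivalent for all $X\subseteq 2^\kappa$.
\end{definition}

For sets of reals, this equivalence is the theorem of Galvin, Mycielski and Solovay \cite{GMS79,GMS17}. One direction is well known to hold at every $\kappa$ as above, and we recall the short argument.

\begin{observation}\label{obs:easy}
Every set of size less than $\covM$ is meager-shiftable, and every meager-shiftable set has strong measure zero.
\end{observation}
\begin{proof}
The first statement holds because $X+M$ is a union of $|X|$-many translates of $M$. For the second, let $f\in\kappa^\kappa$, let $\langle r_i\mid i<\kappa\rangle$ enumerate $2^{<\kappa}$, and pick $s_i$ of length $f(i)$ compatible with $r_i$. Then $U=\bigcup_{i<\kappa}[s_i]$ is open and dense. If $t\notin X+(2^\kappa\setminus U)$, then $X$ is contained in the $f$-cover $U+t$.
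\end{proof}

The classical proof of the other direction uses compactness. Wohofsky \cite{Woh13} proved $\GMS(\kappa)$ for weakly compact $\kappa$, and Sch\"urz weakened this assumption as follows.

\begin{theorem}[{\cite[Theorem 4.2]{Sch20}}]\label{thm:schurz}
If $\kappa$ is inaccessible, then $\GMS(\kappa)$ holds.
\end{theorem}

To our knowledge, it has remained open whether $\GMS(\kappa)$ holds at any other $\kappa=\kappa^{<\kappa}$, and in particular whether it holds at $\omega_1$ under CH. We answer this for all successor cardinals, with no further hypothesis.

The closest negative result concerns the Polish group $\mathbb Z^\omega$, in which the Galvin--Mycielski--Solovay theorem fails if $\mathsf{cov}(\mathcal M)=2^{\aleph_0}$, by a theorem of Hru\v s\'ak, Wohofsky and Zindulka \cite{HWZ16}. For Polish groups, some hypothesis of this kind is unavoidable, since the Borel Conjecture makes the theorem trivially true in all of them (see \cite{HZi19}). At successor cardinals this obstacle is absent, for Halko and Shelah \cite{HS01} showed that there always is a strong measure zero set of size $\kappa^+$. Our main theorem also strengthens their result.

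\section{An overview}

The main result of this paper is the following.

\medskip

\textbf{Theorem} (see Theorem \ref{thm:main}). If $\kappa=\kappa^{<\kappa}$ is a successor cardinal, then there are a strong measure zero subgroup $X$ of $2^\kappa$ and a closed nowhere dense set $F$ such that $X+F=2^\kappa$.

\medskip

In Section \ref{sec:thin}, we define $F$ and introduce the thin sets and the wide sets that are used in the constructions. The proof then splits into two cases. Section \ref{sec:translates} shows that $\covM$-many translates of $F$ cover the space, which suffices if $\covM<\dd$. Section \ref{sec:main} treats the case $\covM=\dd$ by a recursion of length $\dd$. There are $2^\kappa$-many points to be covered, so each step has to cover a whole thin set of them.

Galvin, Mycielski and Solovay also characterized strong measure zero by a game. In Section \ref{sec:game}, we show that this characterization holds at inaccessible cardinals and fails at successor cardinals (Theorem \ref{thm:game}). If $2^\kappa=\kappa^+$, then each of the two characterizations is equivalent to the inaccessibility of $\kappa$ (Corollary \ref{cor:gch}). The only case in which we do not decide $\GMS(\kappa)$ is that $\kappa$ is weakly but not strongly inaccessible and $\covM<\dd$.

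\medskip

\textbf{Question} (see Question \ref{q:weak}). Can $\GMS(\kappa)$ hold in this case?

\medskip

Section \ref{sec:menger} is about the Menger game, in which the second player may pick a small family of sets in every round. Here the situation at successor cardinals is different. Hurewicz's theorem on this game holds at $\kappa$ under $\diamondsuit^+_\kappa$ (Theorem \ref{thm:diamond}), but it can also fail (Theorem \ref{thm:mengerfails} and Corollary \ref{cor:independent}).

\section{Thin sets and wide sets}\label{sec:thin}

From now on, we assume that $\kappa$ is not inaccessible, except where we explicitly allow it to be.

\subsection{Another presentation of the space}

Fix an infinite cardinal $\mu<\kappa$ with $2^\mu=\kappa$, taking $\mu$ to be the predecessor of $\kappa$ if there is one. Let $G$ be the group $(2^\mu,+)$, which has size $\kappa$. Cutting sequences into consecutive blocks of length $\mu$ identifies the topological group $2^\kappa$ with $G^\kappa$. The cones given by elements of $G^L$ correspond to those given by binary sequences of length $\mu\cdot L\geq L$. Hence the notion of strong measure zero does not change if we define $f$-covers using $s_i\in G^{f(i)}$, and we shall do so.

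Let $S=G^{<\kappa}$, and fix a bijection $\rho\colon S\to\kappa$. For $s\in S$, we write $|s|$ for its length, and call its values its \emph{entries}. For $t\in G^\kappa$, we abbreviate $s+(t\res|s|)$ by $s+t$. We will use $\covM$ in the following standard form.

\begin{lemma}\label{lem:generic}
Let $\PP$ be a nonempty partial order of size at most $\kappa$ in which all decreasing sequences of length less than $\kappa$ have lower bounds. Given fewer than $\covM$-many dense subsets of $\PP$, there is a weakly decreasing $\kappa$-sequence in $\PP$ that meets each of them.
\end{lemma}
\begin{proof}
By recursion on $|r|$, pick $p_r\in\PP$ for $r\in S$ such that $p_r\le p_{r\res\alpha}$ for $\alpha<|r|$, and such that $\{p_{r\conc g}\mid g\in G\}=\{q\mid q\le p_r\}$. If $D\subseteq\PP$ is dense, then $\bigcup\{[r]\mid p_r\in D\}$ is open and dense in $G^\kappa$. Some $z$ lies in these open sets for all the given $D$, and $\langle p_{z\res\alpha}\mid\alpha<\kappa\rangle$ is as required.
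\end{proof}

\subsection{Thin sets}

\begin{definition}
A set $B$ of sequences of length $\kappa$ is \emph{thin} if $B\res L=\{b\res L\mid b\in B\}$ is small for every $L<\kappa$.
\end{definition}

\begin{observation}\label{obs:thin}
If $|Z|\le\kappa$, then $Z^\kappa$ is a union of $\dd$-many thin sets. In particular, $\covM\le\dd$.
\end{observation}
\begin{proof}
Fix an injection $\iota\colon Z^{<\kappa}\to\kappa$, and take the sets $\{b\mid\forall L<\kappa\ \iota(b\res L)\le h(L)\}$ for $h$ in a cofinal subset of $\kappa^\kappa$. For the second statement, note that thin subsets of $G^\kappa$ are nowhere dense, since $|G|=\kappa$.
\end{proof}

The next lemma is essentially due to Halko and Shelah \cite[Section 2]{HS01}.

\begin{lemma}\label{lem:hs}
If $\kappa=\mu^+$, then every union of fewer than $\dd$-many thin subsets of $G^\kappa$ has strong measure zero. In particular, so does every set of size less than $\dd$.
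\end{lemma}
\begin{proof}
Let $f\in\kappa^\kappa$. Partition $\kappa$ into sets $I_\alpha$ of size $\mu$, for $\alpha<\kappa$, and let $L_\alpha=\sup f[I_\alpha]$. For each of the given thin sets $B$, let $h_B(\alpha)=\sup\rho[B\res L_\alpha]<\kappa$. The functions $h_B$ are not cofinal, so there is $h\in\kappa^\kappa$ such that for each $B$, we have $h_B(\alpha)<h(\alpha)$ for some $\alpha$. For each $\alpha$, choose $u_i\in G^{L_\alpha}$ for $i\in I_\alpha$ so that every $u\in G^{L_\alpha}$ with $\rho(u)<h(\alpha)$ is listed. Then $\bigcup_{i<\kappa}[u_i\res f(i)]$ contains every $B$.
\end{proof}

\subsection{Wide sets}

Fix a sequence $\langle w_\beta\mid\beta<\kappa\rangle$ with $w_\beta\in G^{\beta+1}$ such that every $s\in S$ is extended by some $w_\beta$. This is possible because $|S|=\kappa$. The set
\[F=G^\kappa\setminus\bigcup_{\beta<\kappa}[w_\beta]\]
is closed and nowhere dense. For $L<\kappa$, let $G_L$ be the subgroup of $G$ generated by the entries of the $w_\beta$ with $\beta<L$. The $G_L$ form an increasing chain of small subgroups with union $G$. Thus every small subset of $G$ is contained in $G_L$ for all sufficiently large $L$.

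We want covers that are large relative to all translates of $F$ at once. This idea comes from the counterexamples in Polish groups, see \cite{HWZ16} and the anti-GMS sets of Hru\v s\'ak and Zapletal \cite{HZa16}. The version we need is the following.

\begin{definition}\label{def:wide}
A set $U\subseteq G^\kappa$ is \emph{wide} if for every $\delta<\kappa$ and every small $\Sigma\subseteq G^\delta$, there are unboundedly many $L\in(\delta,\kappa)$ with the following property: each $s\in\Sigma$ has extensions $u^0_s,u^1_s\in G^L$ such that
\begin{enumerate}
\item $u^0_s(\delta)$ and $u^1_s(\delta)$ are distinct elements of $G\setminus G_L$, and
\item $[u^0_s]\cup[u^1_s]\subseteq U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:wide}\
\begin{enumerate}
\item $G^\kappa$ is wide, and every translate of a wide set is wide.
\item If $Y$ has strong measure zero and $f\in\kappa^\kappa$, then $Y$ is contained in a wide $f$-cover.
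\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first statement is clear. Let $U$ be wide, let $y\in G^\kappa$, and let $\delta$ and $\Sigma$ be given. Apply the definition to $\{s+y\mid s\in\Sigma\}$, and add $y$ to the resulting sequences. Whenever $L$ is so large that $y(\delta)\in G_L$, this gives witnesses for $U+y$.

(2) Partition $\kappa$ into sets $I$ and $I_j$ for $j<\kappa$, all of size $\kappa$. Choose $s_i\in G^{f(i)}$ for $i\in I$ such that $Y\subseteq\bigcup_{i\in I}[s_i]$. Let $\langle(\delta_j,\Sigma_j)\mid j<\kappa\rangle$ list all pairs as in Definition \ref{def:wide}, each of them $\kappa$-many times.

Given $j$, pick an injection $e\colon\Sigma_j\times 2\to I_j$, an ordinal $L<\kappa$ above $j$, $\delta_j$ and all values of $f\circ e$, and distinct $g^0,g^1\in G\setminus G_L$. For $s\in\Sigma_j$ and $k<2$, let $u^k_s\in G^L$ extend $s\conc g^k$, and let $s_{e(s,k)}=u^k_s\res f(e(s,k))$. Choose the remaining $s_i\in G^{f(i)}$ arbitrarily. Then $\bigcup_{i<\kappa}[s_i]$ is wide and contains $Y$.
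\end{proof}

\section{On covering by translates of a nowhere dense set}\label{sec:translates}

In this section, we turn a covering of the space by arbitrary nowhere dense sets into a covering by translates of $F$.\footnote{For Polish groups, the number of translates needed for such coverings was studied by Miller and Stepr\=ans \cite{MS06}.} A \emph{predictor} is a function $P\colon S\to G$. For a predictor $P$, let
\[N_P=\{t\in G^\kappa\mid\forall\beta<\kappa\ \ t(\beta)\ne P(t\res\beta)\}.\]

\begin{lemma}\label{lem:predictors}
There is a family $\mathcal P$ of at most $\covM$-many predictors such that $G^\kappa=\bigcup_{P\in\mathcal P}N_P$.
\end{lemma}
\begin{proof}
Fix a surjection $e\colon G\to S\setminus\{\emptyset\}$. For $r\in S\cup G^\kappa$, let $\pi(r)$ be the concatenation of the sequences $e(r(\beta))$, in the order of the indices $\beta$. As $\kappa$ is regular, $\pi$ maps $S$ to $S$ and $G^\kappa$ to $G^\kappa$.

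For a nowhere dense set $N$, choose a predictor $P$ such that $[\pi(r)\conc e(P(r))]\cap N=\emptyset$ for all $r\in S$. If $t(\beta)=P(t\res\beta)$ for some $\beta$, then $\pi(t)\notin N$. Thus $\pi^{-1}[N]\subseteq N_P$. Now let $N$ range over $\covM$-many nowhere dense sets that cover $G^\kappa$.
\end{proof}

\begin{theorem}\label{thm:translates}
There is a set $X$ of size $\covM$ with $X+F=G^\kappa$. Hence $\covM$ is the least size of a set that is not meager-shiftable.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:predictors} and Observation \ref{obs:easy}, it suffices to find, for each predictor $P$, some $x$ with $N_P\subseteq x+F$. Define $x$ recursively by
\[x(\beta)=P(x\res\beta+w_\beta\res\beta)+w_\beta(\beta).\]
Suppose that $x+t\notin F$, say $w_\beta\subseteq x+t$. Then $t\res\beta=x\res\beta+w_\beta\res\beta$, and therefore $t(\beta)=x(\beta)+w_\beta(\beta)=P(t\res\beta)$. So $t\notin N_P$.
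\end{proof}

\section{A strong measure zero group that is not meager-shiftable}\label{sec:main}

We first show that a single translate of $F$ can cover a given thin set, even if the translation has to be chosen within many prescribed wide sets.

\begin{lemma}\label{lem:onepoint}
Let $B\subseteq G^\kappa$ be thin, and let $\UU$ be a nonempty family of fewer than $\covM$-many wide sets. Then there is $x\in\bigcap\UU$ with $B\subseteq x+F$.
\end{lemma}
\begin{proof}
Let $\PP$ be the set of all $s\in S$ such that $w_\beta\not\subseteq s+t$ for all $t\in B$ and $\beta<\kappa$, ordered by reverse inclusion. Then $\emptyset\in\PP$. Since each $w_\beta$ has successor length, $\PP$ is closed under unions of small chains.

\begin{claim*}
For $U\in\UU$ and $\alpha<\kappa$, the set $D_{U,\alpha}=\{u\in\PP\mid |u|>\alpha\text{ and }[u]\subseteq U\}$ is dense in $\PP$.
\end{claim*}
\begin{proof}
Let $s\in\PP$ and $\delta=|s|$. The set $\{t(\delta)\mid t\in B\}$ is small. As $U$ is wide, we find $L>\max\{\alpha,\delta\}$ such that $G_L$ contains this set, together with an extension $u\in G^L$ of $s$ such that $u(\delta)\notin G_L$ and $[u]\subseteq U$.

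Suppose that $w_\beta\subseteq u+t$ for some $t\in B$. Comparing lengths gives $\beta<L$, and $s\in\PP$ gives $\beta\ge\delta$. So $w_\beta(\delta)\in G_L$, and hence $u(\delta)=w_\beta(\delta)+t(\delta)\in G_L$, a contradiction. Thus $u\in\PP$.
\end{proof}

There are fewer than $\covM$-many sets $D_{U,\alpha}$. Let $x$ be the union of a decreasing sequence that meets all of them, given by Lemma \ref{lem:generic}. Then $x\in\bigcap\UU$, and $x+t\in F$ for all $t\in B$.
\end{proof}

\begin{proposition}\label{prop:equal}
If $\covM=\dd$, then there is a strong measure zero subgroup $X$ of $G^\kappa$ with $X+F=G^\kappa$.
\end{proposition}
\begin{proof}
Let $\lambda=\dd$, let $\{f_\xi\mid\xi<\lambda\}$ be cofinal in $\kappa^\kappa$, and use Observation \ref{obs:thin} to write $G^\kappa=\bigcup_{\xi<\lambda}B_\xi$ with each $B_\xi$ thin. We choose sets $U_\xi$ and points $x_\xi$ by recursion on $\xi<\lambda$, and write $X_\xi$ for the subgroup generated by $\{x_\eta\mid\eta<\xi\}$.

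At stage $\xi$, the group $X_\xi$ has size less than $\covM$, so it has strong measure zero by Observation \ref{obs:easy}. By Lemma \ref{lem:wide}(2), there is a wide $f_\xi$-cover $U_\xi\supseteq X_\xi$. By Lemmas \ref{lem:wide}(1) and \ref{lem:onepoint}, there is
\[x_\xi\in\bigcap\{U_\eta+y\mid\eta\le\xi,\ y\in X_\xi\}\]
with $B_\xi\subseteq x_\xi+F$.

Let $X=\bigcup_{\xi<\lambda}X_\xi$. Then $X+F=G^\kappa$. Fix $\eta<\lambda$. Every element of $X\setminus X_\eta$ lies in $X_{\xi+1}\setminus X_\xi$ for some $\xi\ge\eta$. It is therefore of the form $x_\xi+y$ with $y\in X_\xi$, and so it belongs to $U_\eta$. Since also $X_\eta\subseteq U_\eta$, we obtain $X\subseteq U_\eta$. If $f\le f_\eta$, then $U_\eta$ is contained in an $f$-cover, so $X$ has strong measure zero.
\end{proof}

We can now prove our main theorem. The case distinction is modelled on that of Halko and Shelah \cite[Section 3]{HS01}, who refute the Borel Conjecture at successor cardinals according to whether or not $\dd=\kappa^+$.

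\begin{theorem}\label{thm:main}
If $\kappa=\kappa^{<\kappa}$ is a successor cardinal, then there are a strong measure zero subgroup $X$ of $2^\kappa$ and a closed nowhere dense set $F$ such that $X+F=2^\kappa$. In particular, $\GMS(\kappa)$ fails.
\end{theorem}
\begin{proof}
By Observation \ref{obs:thin}, $\covM\le\dd$. If equality holds, apply Proposition \ref{prop:equal}. Otherwise, let $X$ be the subgroup generated by the set from Theorem \ref{thm:translates}. Then $|X|=\covM<\dd$, so $X$ has strong measure zero by Lemma \ref{lem:hs}.
\end{proof}

\begin{remark}
The assumption $\kappa^{<\kappa}=\kappa$ cannot be dropped from Theorem \ref{thm:main}. By Mitchell \cite{Mit72}, it is consistent relative to an inaccessible cardinal that every tree of size and height $\omega_1$ has at most $\omega_1$-many cofinal branches. If $X\subseteq 2^{\omega_1}$ has strong measure zero, then using constant functions $f$, we see that the tree of initial segments of elements of $X$ has size at most $\omega_1$. In Mitchell's model, $X$ thus has size at most $\omega_1$, and it is meager-shiftable by the Baire category theorem.
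\end{remark}

Theorem \ref{thm:schurz}, Proposition \ref{prop:equal} and Theorem \ref{thm:main} leave one case undecided.

\begin{question}\label{q:weak}
Is $\GMS(\kappa)$ consistent for some $\kappa=\kappa^{<\kappa}$ that is weakly but not strongly inaccessible? This would require $\covM<\dd$.
\end{question}

\section{The strong measure zero game}\label{sec:game}

\begin{definition}
The \emph{strong measure zero game} on $X\subseteq 2^\kappa$ has $\kappa$-many rounds. In round $\alpha$, player I plays an ordinal $L_\alpha<\kappa$, and player II answers with a sequence $s_\alpha$ of length $L_\alpha$. Player II wins if $X\subseteq\bigcup_{\alpha<\kappa}[s_\alpha]$.
\end{definition}

Galvin, Mycielski and Solovay \cite{GMS17} proved that a set of reals has strong measure zero if and only if player I has no winning strategy in the corresponding game of length $\omega$. At any $\kappa$, player I wins on a set that does not have strong measure zero, by playing the values of a function that witnesses this. For inaccessible cardinals, the converse is easy as well.

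\begin{observation}\label{obs:gameinacc}
If $\kappa$ is inaccessible and $X\subseteq 2^\kappa$ has strong measure zero, then player I has no winning strategy in the strong measure zero game on $X$.
\end{observation}
\begin{proof}
Fix a strategy for player I. We recursively define a bound $f(\alpha)<\kappa$ on its possible moves in round $\alpha$. This can be done because the earlier moves of player II form an element of the small set $\prod_{\beta<\alpha}2^{\le f(\beta)}$. If $\bigcup_{\alpha<\kappa}[s_\alpha]$ is an $f$-cover containing $X$, then player II defeats the strategy by answering $L_\alpha$ with $s_\alpha\res L_\alpha$.
\end{proof}

We return to cardinals that are not inaccessible, and play the game in $G^\kappa$. A winning strategy for player I there yields one in $2^\kappa$, by playing $\mu\cdot L$ in place of $L$.

\begin{lemma}\label{lem:gamesmall}
Player I has a winning strategy on some set of size at most $\covM$.
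\end{lemma}
\begin{proof}
Let $\mathcal P$ be as in Lemma \ref{lem:predictors}, and let $X=\{P\circ\rho^{-1}\mid P\in\mathcal P\}\subseteq G^\kappa$. Player I builds $t\in G^\kappa$ during the game. In round $\alpha$, he plays $\rho(t\res\alpha)+1$, and lets $t(\alpha)$ be the last entry of the answer $s_\alpha$. In the end, $t\in N_P$ for some $P\in\mathcal P$. Then $P\circ\rho^{-1}$ differs from each $s_\alpha$ at the coordinate $\rho(t\res\alpha)$.
\end{proof}

For the case $\covM=\dd$, we use a different strategy $\sigma$. In round $\alpha$, it plays the least successor ordinal $L_\alpha$ above all of its earlier moves such that $G_{L_\alpha}$ contains all entries of the earlier moves of player II. Note that $L_\alpha>\alpha$. In this section, a \emph{run} is the sequence $p\in S^\kappa$ of moves of player II in a play according to $\sigma$. A sequence \emph{avoids} $p$ if it extends none of the $p(\alpha)$.

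In place of the single point of Lemma \ref{lem:onepoint}, we now construct a thin set of points, using the two alternatives that a wide set provides.

\begin{lemma}\label{lem:gamethin}
Let $B$ be a nonempty thin set of runs, and let $\UU$ be a nonempty family of fewer than $\covM$-many wide sets. Then there are $x_p\in\bigcap\UU$ for $p\in B$ such that each $x_p$ avoids $p$, and such that $\{x_p\mid p\in B\}$ is thin.
\end{lemma}
\begin{proof}
For a function $\varphi\colon B\res L\to G^L$ and $p\in B$, write $\varphi_p=\varphi(p\res L)$, and call $L$ the \emph{height} of $\varphi$. Let $\PP$ consist of all such $\varphi$ of height less than $\kappa$ for which $\varphi_p$ avoids $p$ for every $p\in B$. Let $\psi\le\varphi$ if $\psi_p\supseteq\varphi_p$ for all $p\in B$.

There is a condition of height $0$, and $|\PP|\le\kappa$ because $B$ is thin. Given a decreasing sequence $\langle\varphi^i\mid i<\gamma\rangle$ with $\gamma<\kappa$, setting $\varphi_p=\bigcup_{i<\gamma}\varphi^i_p$ defines a function whose height is the supremum of their heights. It is a condition, since all moves have successor length.

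\begin{claim*}
For $U\in\UU$ and $\gamma<\kappa$, the set of all $\psi\in\PP$ of height above $\gamma$ with $[\psi_p]\subseteq U$ for every $p\in B$ is dense.
\end{claim*}
\begin{proof}
Let $\varphi\in\PP$ have height $\delta$, and let $\Sigma$ be its range. Take $L>\max\{\gamma,\delta\}$ and $u^0_s,u^1_s$ for $s\in\Sigma$ as in Definition \ref{def:wide}.

Let $p\in B$ and $s=\varphi_p$. We show that $u^0_s$ or $u^1_s$ avoids $p$. Otherwise, $p(\alpha_0)\subseteq u^0_s$ and $p(\alpha_1)\subseteq u^1_s$ for some $\alpha_0$ and $\alpha_1$. Since $s$ avoids $p$, both moves have length in $(\delta,L]$. They differ at $\delta$, so by symmetry we may assume that $\alpha_0<\alpha_1$. By the definition of $\sigma$,
\[u^0_s(\delta)=p(\alpha_0)(\delta)\in G_{|p(\alpha_1)|}\subseteq G_L,\]
a contradiction.

Let $\psi_p=u^k_s$ for the least $k$ such that $u^k_s$ avoids $p$. This depends only on $p\res L$, since $|p(\alpha)|>L$ for $\alpha\ge L$. So we have defined a condition $\psi\le\varphi$ as required.
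\end{proof}

By Lemma \ref{lem:generic}, there is a decreasing sequence $\langle\varphi^i\mid i<\kappa\rangle$ that meets all these dense sets. Let $x_p=\bigcup_{i<\kappa}\varphi^i_p$. Then $x_p\in\bigcap\UU$, and $x_p$ avoids $p$. The restrictions of the $x_p$ to the height of $\varphi^i$ form the range of $\varphi^i$, which is small. As these heights are unbounded, $\{x_p\mid p\in B\}$ is thin.
\end{proof}

\begin{theorem}\label{thm:game}
Suppose that $\kappa$ is a successor cardinal, or that $\kappa$ is not inaccessible and $\covM=2^\kappa$. Then there is a strong measure zero set on which player I has a winning strategy in the strong measure zero game.
\end{theorem}
\begin{proof}
If $\covM<\dd$, then $\kappa$ is a successor cardinal by our assumption, and Lemmas \ref{lem:gamesmall} and \ref{lem:hs} apply. So assume that $\covM=\dd=\lambda$, and let $\{f_\xi\mid\xi<\lambda\}$ be cofinal in $\kappa^\kappa$. By Observation \ref{obs:thin}, the set of runs is a union of nonempty thin sets $B_\xi$ for $\xi<\lambda$. If $\kappa$ is not a successor cardinal, then $\lambda=2^\kappa$, and we take the $B_\xi$ to be singletons.

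By recursion on $\xi<\lambda$, choose a wide $f_\xi$-cover $U_\xi\supseteq\bigcup_{\eta<\xi}Y_\eta$, and let $Y_\xi\subseteq\bigcap_{\eta\le\xi}U_\eta$ be the thin set that Lemma \ref{lem:gamethin} gives for $B_\xi$. The set $U_\xi$ exists by Lemma \ref{lem:wide}(2), because $\bigcup_{\eta<\xi}Y_\eta$ has strong measure zero. For successor cardinals this follows from Lemma \ref{lem:hs}. Otherwise, the $Y_\eta$ are singletons, and it follows from Observation \ref{obs:easy}.

The set $X=\bigcup_{\xi<\lambda}Y_\xi$ is contained in every $U_\xi$, so it has strong measure zero. Every run is avoided by an element of $X$, so $\sigma$ is winning on $X$.
\end{proof}

\begin{corollary}\label{cor:gch}
Let $\kappa=\kappa^{<\kappa}$ be any uncountable cardinal with $2^\kappa=\kappa^+$. Then the following are equivalent:
\begin{enumerate}
\item $\kappa$ is inaccessible.
\item $\GMS(\kappa)$ holds.
\item A set $X\subseteq 2^\kappa$ has strong measure zero if and only if player I has no winning strategy in the strong measure zero game on $X$.
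\end{enumerate}
\end{corollary}
\begin{proof}
If (1) holds, use Theorem \ref{thm:schurz} and Observation \ref{obs:gameinacc}. If (1) fails, then $\covM=\dd=2^\kappa$, and we use Proposition \ref{prop:equal} and Theorem \ref{thm:game}.
\end{proof}

\section{On the Menger game and $\diamondsuit^+_\kappa$}\label{sec:menger}

The following covering properties were studied by Korch and Weiss \cite{KW20}. An \emph{open cover} of $X\subseteq 2^\kappa$ is a family of open subsets of $2^\kappa$ whose union contains $X$.

\begin{definition}
A set $X\subseteq 2^\kappa$ is \emph{$\kappa$-Menger} if for every sequence $\langle\UU_\alpha\mid\alpha<\kappa\rangle$ of open covers of $X$, there are small $\mathcal V_\alpha\subseteq\UU_\alpha$ such that $\bigcup_{\alpha<\kappa}\mathcal V_\alpha$ covers $X$. It is \emph{$\kappa$-Rothberger} if the $\mathcal V_\alpha$ can always be chosen to have at most one element. In round $\alpha<\kappa$ of the \emph{Menger game} on $X$, player I plays an open cover $\UU_\alpha$ of $X$, and player II picks a small $\mathcal V_\alpha\subseteq\UU_\alpha$. Player II wins if $\bigcup_{\alpha<\kappa}\mathcal V_\alpha$ covers $X$.
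\end{definition}

In the countable case, Hurewicz \cite{Hur26} proved that a set is Menger if and only if player I has no winning strategy in the Menger game, and Pawlikowski \cite{Paw94} proved the analogous result for the Rothberger property. Dias and Tall \cite{DT13} showed under CH that the version of Pawlikowski's theorem for length $\omega_1$ fails for a compact space. We are concerned with subsets of the higher Cantor space.

Recall that $\diamondsuit^+_\kappa$, for a successor cardinal $\kappa$, asserts the existence of small sets $\cA_\delta\subseteq\mathcal P(\delta)$ for $\delta<\kappa$ with the following property: for every $A\subseteq\kappa$, there is a club $C$ such that $A\cap\delta$ and $C\cap\delta$ belong to $\cA_\delta$ for all $\delta\in C$. Replacing inaccessibility by a guessing sequence, so that only the guessed nodes have to be handled at each level, is a technique from fusion arguments, see \cite{Kan80} and \cite[Section 6]{HKSW22}. We apply it to positions in a game.

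\begin{theorem}\label{thm:diamond}
Suppose that $\kappa$ is inaccessible, or that it is a successor cardinal and $\diamondsuit^+_\kappa$ holds. Then $X\subseteq 2^\kappa$ is $\kappa$-Menger if and only if player I has no winning strategy in the Menger game on $X$.
\end{theorem}
\begin{proof}
If $X$ is not $\kappa$-Menger, then player I wins by playing a sequence of covers that witnesses this. Assume that $X\ne\emptyset$ is $\kappa$-Menger, and fix a strategy for player I. Let $\langle\cA_\delta\mid\delta<\kappa\rangle$ be as above, with $\cA_\delta=\mathcal P(\delta)$ if $\kappa$ is inaccessible. We may assume that each $\cA_\delta$ is nonempty and closed under finite intersections. Then every club $D$ contains a club $C$ with $C\cap\delta\in\cA_\delta$ for all $\delta\in C$: apply the guessing property to $D$, and intersect the resulting club with $D$.

Since $2^\kappa$ has a basis of size $\kappa$, we can fix for every open cover of $X$ a $\kappa$-sequence of its members that covers $X$. Each $r\in\kappa^{<\kappa}$ determines a position according to the strategy, in which player II has picked the first $r(\alpha)$-many terms of the relevant sequence in round $\alpha$. Let $O(r,\gamma)$ be the union of the first $\gamma$-many terms for the cover that player I plays at this position. It suffices to find $z\in\kappa^\kappa$ with $X\subseteq\bigcup_{\alpha<\kappa}O(z\res\alpha,z(\alpha))$.

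For $c\subseteq\kappa$ with increasing enumeration $\langle c_\alpha\mid\alpha<\theta\rangle$, let $z_c=\langle c_{\alpha+1}\mid\alpha+1<\theta\rangle$. For $\varepsilon,\gamma<\kappa$, let
\[R_\varepsilon=\{z_{a\cup\{\delta\}}\mid\delta\le\varepsilon,\ a\in\cA_\delta\}\quad\text{and}\quad V(\varepsilon,\gamma)=\bigcap_{r\in R_\varepsilon}O(r,\gamma).\]
As $R_\varepsilon$ is small, $\langle V(\varepsilon,\gamma)\mid\gamma<\kappa\rangle$ is an increasing open cover of $X$. Apply the $\kappa$-Menger property separately on each of $\kappa$-many disjoint unbounded sets of indices $\varepsilon$. This gives $g\in\kappa^\kappa$ such that each $x\in X$ lies in $V(\varepsilon,g(\varepsilon))$ for unboundedly many $\varepsilon$.

Let $C$ be a club such that $g[\delta]\subseteq\delta$ and $C\cap\delta\in\cA_\delta$ for all $\delta\in C$. Let $\langle c_\alpha\mid\alpha<\kappa\rangle$ be its increasing enumeration, and let $z=z_C$. Given $x\in X$, pick $\varepsilon\ge c_0$ with $x\in V(\varepsilon,g(\varepsilon))$, and let $\alpha$ be such that $c_\alpha\le\varepsilon<c_{\alpha+1}$. Then $z\res\alpha=z_{(C\cap c_\alpha)\cup\{c_\alpha\}}\in R_\varepsilon$ and $g(\varepsilon)<c_{\alpha+1}=z(\alpha)$. Hence $x\in O(z\res\alpha,z(\alpha))$.
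\end{proof}

When thin sets have few elements, the conclusion fails, even for $\kappa$-Rothberger sets.

\begin{theorem}\label{thm:mengerfails}
Suppose that $\kappa$ is a successor cardinal, that $\covM=2^\kappa$, and that every thin subset of $2^\kappa$ has size less than $2^\kappa$. Then there is a $\kappa$-Rothberger set on which player I has a winning strategy in the Menger game.
\end{theorem}
\begin{proof}
We work in $G^\kappa$, and let $\lambda=\covM=2^\kappa$. A \emph{position} is a sequence of length less than $\kappa$ of small subsets of $S$. There are $\kappa$-many positions, so we can assign to the positions $q$ pairwise disjoint unbounded sets $A_q\subseteq\kappa$ of successor ordinals. By recursion on the length of $q$, pick $\ell(q)\in A_q$ above $\ell(q')$ for all proper initial segments $q'$ of $q$, and so large that $G_{\ell(q)}$ contains all entries of the sequences that occur in $q$. Then $\ell$ is injective.

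At position $q$, player I plays the cover by all cones of length $\ell(q)$. A \emph{run} is now a sequence $p$ of length $\kappa$ in which each $p(\alpha)$ is a small subset of $G^{L^p_\alpha}$, where $L^p_\alpha=\ell(p\res\alpha)$. A sequence \emph{avoids} $p$ if it extends no element of any $p(\alpha)$. For limit ordinals $\eta<\kappa$, let $\gamma^p_\eta=\sup_{\alpha<\eta}L^p_\alpha$.

Let $Q\subseteq G^\kappa$ be the set of sequences that are eventually $0$, and let $0^\beta$ be the zero sequence of length $\beta$. Every open set containing $Q$ contains a set of the form
\[W_f=\bigcup_{s\in S}[s\conc 0^{f(s)}],\quad\text{where }f\colon S\to\kappa.\]
Fix $g_\gamma\in G\setminus G_\gamma$ for each $\gamma<\kappa$, and let
\[f'(\gamma)=\sup\{|s|+1+f(s\conc g_\gamma)\mid\rho(s)\le\gamma\}.\]
Call a run $p$ \emph{$f$-tame} if $L^p_\eta\le f'(\gamma^p_\eta)$ for all sufficiently large limit ordinals $\eta<\kappa$.

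\begin{claim*}
For each $f$, there are fewer than $\lambda$-many $f$-tame runs.
\end{claim*}
\begin{proof}
For $\theta<\kappa$, let $T_\theta$ be the set of runs $p$ with $L^p_\eta\le\max\{\theta,f'(\gamma^p_\eta)\}$ for all limit ordinals $\eta$. Every $f$-tame run lies in some $T_\theta$, and $\lambda$ has cofinality above $\kappa$. Since $\ell$ is injective, $p$ is determined by the set $E_p=\{L^p_\alpha\mid\alpha<\kappa\}$. So it suffices to show that the characteristic functions of the $E_p$ for $p\in T_\theta$ form a thin set.

Let $\beta<\kappa$ and $p\in T_\theta$, and suppose that $E_p\cap\beta=\{L^p_\alpha\mid\alpha<\eta\}$ is nonempty. Note that each ordinal $L^p_\zeta$ determines $p\res\zeta$, and hence all $L^p_\alpha$ with $\alpha\le\zeta$. If $\eta=\zeta+1$, then $E_p\cap\beta$ is thus determined by $L^p_\zeta<\beta$. If $\eta$ is a limit ordinal, then $\gamma^p_\eta\le\beta$, and $E_p\cap\beta$ is determined by $L^p_\eta\le\max\{\theta,\sup f'[\beta+1]\}$. So there are fewer than $\kappa$-many possibilities for $E_p\cap\beta$.
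\end{proof}

For a run $p$, let $\PP_p$ be the set of all $s\in S$ that avoid $p$, ordered by reverse inclusion. It contains $\emptyset$ and is closed under unions of small chains, since the $L^p_\alpha$ are successor ordinals. The run contains only a small set of sequences of each length, so every element of $\PP_p$ has an extension by one entry in $\PP_p$. Hence it has arbitrarily long extensions in $\PP_p$.

\begin{claim*}
If $p$ is not $f$-tame, then $\{u\in\PP_p\mid[u]\subseteq W_f\}$ is dense in $\PP_p$.
\end{claim*}
\begin{proof}
Let $s\in\PP_p$. Pick a limit ordinal $\eta$ such that $\gamma=\gamma^p_\eta$ satisfies $\gamma\ge\rho(s)$ and $L^p_\eta>f'(\gamma)$. Let $u=s\conc g_\gamma\conc 0^{f(s\conc g_\gamma)}$, so that $[u]\subseteq W_f$ and $|u|<L^p_\eta$. For $\alpha\ge\eta$, the elements of $p(\alpha)$ are longer than $u$. For $\alpha<\eta$, all their entries lie in $G_{L^p_{\alpha+1}}\subseteq G_\gamma$, so none of them extends $s\conc g_\gamma$. As $s$ avoids $p$, so does $u$.
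\end{proof}

Let $\langle p_\xi\mid\xi<\lambda\rangle$ enumerate the runs without repetition, and let $\langle f_\zeta\mid\zeta<\lambda\rangle$ enumerate the functions from $S$ to $\kappa$. By the second claim and Lemma \ref{lem:generic}, there is $x_\xi\in G^\kappa$ that avoids $p_\xi$, and that lies in $W_{f_\zeta}$ whenever $\zeta<\xi$ and $p_\xi$ is not $f_\zeta$-tame. The strategy described above is winning for player I on $X=Q\cup\{x_\xi\mid\xi<\lambda\}$. By the first claim, $|X\setminus W_f|<\lambda$ for every $f$.

It remains to check that $X$ is $\kappa$-Rothberger. Given $\kappa$-many open covers of $X$, which we may assume to have size at most $\kappa$, split them into two $\kappa$-sequences. As $|Q|=\kappa$, we can cover $Q$ by picking one set from each cover in the first sequence. This leaves fewer than $\covM$-many points of $X$ uncovered. Consider the partial order of all selections of one set from each cover in a proper initial segment of the second sequence. For each remaining point, the selections that cover it form a dense set. So Lemma \ref{lem:generic} provides a selection that covers all of them.
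\end{proof}

\begin{corollary}\label{cor:independent}
It is independent of $\mathrm{ZFC}+\mathrm{CH}$ whether there is an $\omega_1$-Menger subset of $2^{\omega_1}$ on which player I has a winning strategy in the Menger game.
\end{corollary}
\begin{proof}
By a theorem of Jensen, $\diamondsuit^+_{\omega_1}$ holds in $L$, so there is no such set in $L$ by Theorem \ref{thm:diamond}.

Now add $\omega_3$-many Cohen subsets of $\omega_1$ with countable support to a model of GCH. In the extension, CH holds and $\mathsf{cov}(\mathcal M_{\omega_1})=2^{\omega_1}=\omega_3$. A thin subset of $2^{\omega_1}$ consists of cofinal branches through a tree of height $\omega_1$ with countable levels. By the $\omega_2$-chain condition, this tree lies in an intermediate extension by $\omega_1$-many coordinates, in which $2^{\omega_1}=\omega_2$. The rest of the forcing is countably closed, and by Silver's lemma (see \cite[Chapter VIII]{Kun80}), countably closed forcing adds no cofinal branches to such a tree. So thin sets have size at most $\omega_2$, and Theorem \ref{thm:mengerfails} applies.
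\end{proof}

A winning strategy for player I in the Menger game remains winning if player II may pick only one set in each round. So Theorem \ref{thm:mengerfails} also shows that Pawlikowski's theorem can fail for subsets of $2^{\omega_1}$.

\begin{question}
Can Pawlikowski's theorem hold for all subsets of $2^\kappa$ at a successor cardinal $\kappa=\kappa^{<\kappa}$? Does it hold for $\kappa=\omega_1$ in $L$?
\end{question}

\begin{thebibliography}{HKSW22}

\bibitem[DT13]{DT13} R. R. Dias and F. D. Tall, \emph{Indestructibility of compact spaces}, Topology Appl. 160 (2013), 2411--2426.

\bibitem[GMS79]{GMS79} F. Galvin, J. Mycielski and R. M. Solovay, \emph{Strong measure zero sets}, Notices Amer. Math. Soc. 26 (1979), A-280.

\bibitem[GMS17]{GMS17} F. Galvin, J. Mycielski and R. M. Solovay, \emph{Strong measure zero and infinite games}, Arch. Math. Logic 56 (2017), 725--732.

\bibitem[Hal96]{Hal96} A. Halko, \emph{Negligible subsets of the generalized Baire space $\omega_1^{\omega_1}$}, Ann. Acad. Sci. Fenn. Math. Diss. 107 (1996).

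\bibitem[HS01]{HS01} A. Halko and S. Shelah, \emph{On strong measure zero subsets of ${}^\kappa 2$}, Fund. Math. 170 (2001), 219--229.

\bibitem[HKSW22]{HKSW22} P. Holy, M. Koelbing, P. Schlicht and W. Wohofsky, \emph{Ideal topologies in higher descriptive set theory}, Ann. Pure Appl. Logic 173 (2022).

\bibitem[HWZ16]{HWZ16} M. Hru\v s\'ak, W. Wohofsky and O. Zindulka, \emph{Strong measure zero in separable metric spaces and Polish groups}, Arch. Math. Logic 55 (2016), 105--131.

\bibitem[HZa16]{HZa16} M. Hru\v s\'ak and J. Zapletal, \emph{Strong measure zero sets in Polish groups}, Illinois J. Math. 60 (2016), 751--760.

\bibitem[HZi19]{HZi19} M. Hru\v s\'ak and O. Zindulka, \emph{Strong measure zero in Polish groups}, arXiv:1911.03832.

\bibitem[Hur26]{Hur26} W. Hurewicz, \emph{\"Uber eine Verallgemeinerung des Borelschen Theorems}, Math. Z. 24 (1926), 401--421.

\bibitem[Kan80]{Kan80} A. Kanamori, \emph{Perfect-set forcing for uncountable cardinals}, Ann. Math. Logic 19 (1980), 97--114.

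\bibitem[KW20]{KW20} M. Korch and T. Weiss, \emph{Special subsets of the generalized Cantor space and generalized Baire space}, Math. Log. Q. 66 (2020), arXiv:1802.05750.

\bibitem[Kun80]{Kun80} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem[MS06]{MS06} A. W. Miller and J. Stepr\=ans, \emph{The number of translates of a closed nowhere dense set required to cover a Polish group}, Ann. Pure Appl. Logic 140 (2006), 52--59.

\bibitem[Mit72]{Mit72} W. Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic 5 (1972), 21--46.

\bibitem[Paw94]{Paw94} J. Pawlikowski, \emph{Undetermined sets of point-open games}, Fund. Math. 144 (1994), 279--285.

\bibitem[Sch20]{Sch20} J. P. Sch\"urz, \emph{The cofinality of the strong measure zero ideal for $\kappa$ inaccessible}, arXiv:2012.08576.

\bibitem[Woh13]{Woh13} W. Wohofsky, \emph{Special sets of real numbers and variants of the Borel Conjecture}, Ph.D. thesis, Technische Universit\"at Wien, 2013.

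\end{thebibliography}

\end{document}
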